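\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Phase transitions in random multi-way contingency tables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Multi-way contingency tables, typical table, phase transition, condensation, local limit theorem}
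\subjclass[2020]{60C05, 05A16, 60F05}

\begin{abstract}
We study uniformly random $n\times\dots\times n$ arrays of nonnegative integers with $d\ge3$ indices and prescribed slice sums. Dittmer, Lyu, and Pak asked whether their phase transition for matrices extends to this setting. We answer this question in every dimension. For arbitrary margins with slice averages in $[s,t]$, the threshold is $t_c=((1+1/s)^{1-1/d}-1)^{-1}$. Below it, all entries are asymptotically geometric with bounded means. Above it, the largest entry is at most $(t-t_c+o(1))n^{d-1}$, and this bound is attained. We also find the exact phase diagram of maximum entropy tables for every exponential family with a convex variance function.

For margins with a few exceptional slices, we locate the excess mass. It condenses on a flag of faces of different dimensions, with masses given by one scalar equation. We obtain the law of the corner entry below, inside, and above the critical window. For three-way tables condensing on a line, the large entries are asymptotically truncated Gaussian, whereas the maximum entropy model predicts an exponential law.
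\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

This paper concerns large random arrays with prescribed one-dimensional margins. Fix $d\ge3$ and call the elements $c=(c_1,\dots,c_d)$ of $[n]^d$ \textit{cells}. The \textit{slice} $(a,i)$ is the set of the $n^{d-1}$ cells with $c_a=i$. The \textit{margin} of an array $x=(x_c)$ is the vector $Ax\in\R^{dn}$ of its slice sums. A \textit{table} is an array of nonnegative integers, and $T(r)$ is the number of tables with margin $r=(r_a(i))$. For $0<s\le t$, we call $r$ \textit{$(s,t)$-dense} if
\[
s\le r_a(i)/n^{d-1}\le t\qquad\text{for all $a\in[d]$ and $i\in[n]$.}
\]
Throughout, $X$ is a uniformly random table with margin $r$. Its entries are of order one on average over each slice, which leads to the following question:
\[
\textit{When does $X$ have very large entries, and where are they?}
\]

For matrices, Barvinok \cite{Bar10} noticed that a moderate increase of one row sum and one column sum can make the maximum entropy prediction for the corner entry blow up. Dittmer, Lyu, and Pak \cite{DLP} found the critical ratio and proved a corresponding phase transition for the random matrix. In \cite[Sec.~9]{DLP} they asked whether their results extend to higher-dimensional tables. We show that they do. The supercritical phase turns out to be richer than for matrices, since the excess mass can settle on lines, planes, and larger faces as well as on the corner. The following subsections give the precise statements.

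\subsection{Typical tables and the geometric model}

For $\alpha=(\alpha_a(i))\in\R^{dn}$, write $\alpha(c):=\sum_a\alpha_a(c_a)=(A^\top\alpha)_c$. Our first result holds for a general base measure, so we begin in that setting. Let $\mu$ be a measure on $\R$, not a point mass, such that $\psi(\theta):=\log\int e^{\theta x}\mu(dx)$ is finite on a set with nonempty interior $\Theta$. Then $\Theta$ is an interval and $\psi''>0$ on it. Let $\phi:\psi'(\Theta)\to\Theta$ be the inverse of $\psi'$.

\begin{definition}[Typical table]
A \textit{typical table} is an array of the form $z_c=\psi'(\alpha(c))$, where $\alpha(c)\in\Theta$ for all $c$.
\end{definition}

Except in Theorem \ref{thm:tame}, Example \ref{ex:measures}, and Section \ref{sec:tame}, $\mu$ is the counting measure on $\Z_{\ge0}$. In this case
\[
\Theta=(-\infty,0),\qquad \psi'(\theta)=(e^{-\theta}-1)^{-1},\qquad \phi(z)=-\log(1+1/z).
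\]
Every positive margin $r$ is then the margin of exactly one typical table. By Lagrange multipliers, it is the maximizer of the strictly concave function $\sum_c g(z_c)$ over $\{z\ge0: Az=r\}$, where $g(z)=(z+1)\log(z+1)-z\log z$.

\begin{definition}[Geometric model]
Let $z$ be the typical table of $r$ and put $q_c:=e^{\alpha(c)}=z_c/(1+z_c)$. The \textit{geometric model} for $r$ is the array $Y$ with independent entries and $\P(Y_c=k)=(1-q_c)q_c^k$ for $k\ge0$.
\end{definition}

We have $\E Y=z$. Since $\P(Y=x)$ depends only on $Ax$, conditioning $Y$ on any margin gives a uniformly random table with that margin.

\subsection{Phase diagram for dense margins}

We first determine how far the entries of a typical table can be from its slice averages.

\begin{theorem}[Range of typical tables]\label{thm:tame}
Suppose that $\psi''$ is log-convex. Let $d\ge2$, let $s\le t$ belong to $\psi'(\Theta)$, and put
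\[
\theta^-:=d\phi(s)-(d-1)\phi(t),\qquad \theta^+:=d\phi(t)-(d-1)\phi(s).
\]
Every $d$-way typical table, with any side lengths, whose slice averages lie in $[s,t]$ satisfies
\begin{equation}\label{eq:range}
\theta^-\le\phi(z_c)\le\theta^+\qquad\text{for all $c$.}
\end{equation}
Conversely, every $\theta\in\Theta\cap(\theta^-,\theta^+)$ equals $\phi(z_c)$ for some such table and some cell $c$.
\end{theorem}

Thus the parameters $\phi(z_c)$ of all these tables stay in a compact subset of $\Theta$ if and only if $\theta^-,\theta^+\in\Theta$. For the counting measure, $\theta^-\in\Theta$ always holds, so
\begin{equation}\label{eq:zlow}
z_c\ge z_*:=\psi'(\theta^-)>0\qquad\text{for every $(s,t)$-dense margin.}
\end{equation}
The condition $\theta^+\in\Theta$ reads $t<t_c$, where
\begin{equation}\label{eq:tc}
t_c=t_c(s,d):=\frac{1}{(1+1/s)^{1-1/d}-1}.
\end{equation}
The next result shows that this is also the threshold for the random table. We write $x^+:=\max(x,0)$, and inequalities between arrays are entrywise.

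\begin{theorem}[Phase transition for dense margins]\label{thm:dense}
Fix $d\ge3$ and $0<s\le t$, and put $\eta:=n^{1-d/2}\sqrt{\log n}$. The following hold as $n\to\infty$, uniformly over $(s,t)$-dense integer margins.
\begin{description}[itemsep=0.1cm]
\item[(i)] For every table $x$ with total sum $k\le n^{1/3}$,
\[
\P(X\ge x)=(1+O(k\eta))\prod_c q_c^{x_c}.
\]
\item[(ii)] If $t<t_c$, then $z_c\le\psi'(\theta^+)$ for all $c$. Moreover, any fixed number of entries of $X$ are jointly within total variation distance $o(1)$ of the corresponding entries of $Y$.
\item[(iii)] With probability $1-o(1)$,
\[
\max_c X_c\le\big((t-t_c)^++o(1)\big)n^{d-1}.
\]
If $t>t_c$, equality holds for some sequence of $(s,t)$-dense margins.
\end{description}
\end{theorem}

\subsection{The shape of the condensate}

To describe the supercritical phase, we use the higher-dimensional version of the margins in \cite{Bar10,DLP}. We allow different values in different directions.

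\begin{definition}[Hub margins]
Fix $s>0$ and $t_1\ge\dots\ge t_d>0$, and let $1\le h=h_n=o(n)$. A sequence of integer margins is a sequence of \textit{hub margins} if, for each $a\in[d]$,
\[
r_a(i)=\begin{cases}R_a=(t_a+o(1))n^{d-1}&\text{for } i\le h,\\ B_a=(s+o(1))n^{d-1}&\text{for } i>h.\end{cases}
\]
For $S\subseteq[d]$, the \textit{face} $F_S$ is the set of cells $c$ with $\{a:c_a\le h\}=S$. We write $X(F_S)$ for the sum of the entries of $X$ on it.
\end{definition}

For $h=1$, the face $F_{[d]}$ is the corner cell, the faces with $|S|=d-1$ are lines, and so on. Put $e_a:=(t_a-s)^+$ and $e_{d+1}:=0$, and define
\begin{equation}\label{eq:kappa}
\Phi(k):=\phi(s)+\sum_{a=1}^d\Big[\phi\big(s+(e_a-k)^+\big)-\phi(s)\Big],\qquad
\kappa:=\min\{k\ge0:\Phi(k)\le0\}.
\end{equation}
The function $\Phi$ is continuous, strictly decreasing on $[0,e_1]$, and negative on $[e_2,\infty)$. So $\kappa$ is well defined, and $\kappa>0$ exactly when $\Phi(0)>0$. Finally, put
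\[
u_a:=t_a-\min(e_a,\kappa),\qquad \theta_S:=\phi(s)+\sum_{a\in S}\big(\phi(u_a)-\phi(s)\big).
\]

\begin{theorem}[Condensation on a flag of faces]\label{thm:flag}
Let $d\ge3$ and consider hub margins. For $|S|\ge2$, let
\[
\ell_S:=\begin{cases}\min(e_j,\kappa)-\min(e_{j+1},\kappa)&\text{if } S=\{1,\dots,j\},\\ 0&\text{otherwise.}\end{cases}
\]
\begin{description}[itemsep=0.1cm]
\item[(i)] If $|S|\ge2$, then $X(F_S)/(hn^{d-1})\to\ell_S$ in probability, and $\E X_c=(\ell_S+o(1))(n/h)^{|S|-1}$ for $c\in F_S$.
\item[(ii)] For any $S$ with $\theta_S<0$ and $c\in F_S$, the entry $X_c$ converges in law to the geometric distribution with mean $\psi'(\theta_S)$.
\item[(iii)] If $\ell_S>0$, $|F_S|/(n\log n)\to\infty$, and $c\in F_S$, then $(h/n)^{|S|-1}X_c$ converges in law to the exponential distribution with mean $\ell_S$.
\end{description}
\end{theorem}

The total condensed mass is therefore $(\kappa+o(1))hn^{d-1}$. As many as $d-1$ faces can share it, each with entries of a different order of magnitude (see Ex.~\ref{ex:flag}).

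\subsection{Limit laws on the smallest faces}

The size condition in Theorem \ref{thm:flag}\,\textbf{(iii)} is automatic when $|S|\le d-2$. It cannot simply be dropped on smaller faces. We first treat the case where only the corner $o:=(1,\dots,1)$ can be large.

\begin{theorem}[The corner entry]\label{thm:corner}
Let $d\ge3$ and consider hub margins with $h=1$ and $\kappa<e_d$. Put
\[
\tau^2:=n^{d-1}\Big(\sum_{a=1}^d\frac{1}{u_a(1+u_a)}\Big)^{-1}.
\]
Then the law of $X_o$ is within total variation distance $o(1)$ of the law on $\Z_{\ge0}$ with weights proportional to $q_o^{\,x}\exp(-(x-z_o)^2/2\tau^2)$. In particular:
\begin{description}[itemsep=0.1cm]
\item[(i)] If $z_o/\tau\to0$, then $X_o$ is within total variation distance $o(1)$ of $Y_o$.
\item[(ii)] If $z_o/\tau\to\zeta\in(0,\infty)$, then $X_o/\tau$ converges in law to $N(\zeta-1/\zeta,1)$ conditioned to be positive.
\item[(iii)] If $z_o/\tau\to\infty$, which is the case when $\kappa>0$, then $(X_o-z_o)/\tau$ converges in law to $N(0,1)$.
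\end{description}
\end{theorem}

At the corner, a truncated Gaussian appears only in the critical window. On a line of a three-way table, it appears throughout the condensed phase.

\begin{theorem}[A condensed line]\label{thm:line}
Let $d=3$ and consider hub margins with $h=1$, $R_3=B_3$, and $\kappa>0$. Then for each $k$, the variable $X_{1,1,k}/n$ converges in law to $N(b,s(1+s))$ conditioned to be positive. Here $b$ is the unique real number for which this conditioned law has mean $\kappa$.
\end{theorem}

\subsection{Organization of the paper}

Section \ref{sec:background} discusses earlier work, and Section \ref{sec:examples} gives examples. Theorem \ref{thm:tame} is proved in Section \ref{sec:tame}. In Section \ref{sec:llt} we prove the estimates that compare $X$ with $Y$. Theorems \ref{thm:dense} and \ref{thm:flag} are proved in Sections \ref{sec:dense} and \ref{sec:flag}, and Theorems \ref{thm:corner} and \ref{thm:line} in Section \ref{sec:laws}. Section \ref{sec:remarks} lists what remains open.

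The letters $C$ and $c_0,c_1$ denote positive constants independent of $n$, and $C,c_1$ may change from line to line. We always take $n$ large. The Euclidean norm is $|\cdot|$.

\section{Background and discussion}\label{sec:background}

\subsection{Two-way tables and their phase transition}

Typical tables are due to Barvinok \cite{Bar10}. Barvinok, Luria, Samorodnitsky, and Yong \cite{BLSY} gave the first sufficient conditions on the ratios of the margins for a typical matrix to be bounded. Dittmer, Lyu, and Pak \cite{DLP} treated $\lfloor n^\delta\rfloor$ heavy rows and columns and found the critical ratio $1+\sqrt{1+1/s}$, which is $t_c/s$ for $d=2$. Their results on the corner block require $\delta>1/2$. Theorem \ref{thm:flag}\,\textbf{(i)}--\textbf{(ii)} allows any $1\le h=o(n)$.

Lyu and Mukherjee \cite{LM} showed that the same ratio governs all dense two-way margins. More generally, for $d=2$ and $\psi''$ increasing and log-convex, they proved that typical tables are bounded when $3\phi(s)-2\phi(t)$ and $2\phi(t)-\phi(s)$ lie in $\Theta$. They also showed that the second condition is sharp when $\inf\Theta=-\infty$. Their proof deforms a general margin into a two-valued one. Theorem \ref{thm:tame} covers all $d$, removes the monotonicity assumption, and is sharp at both ends. It rests on one application of Jensen's inequality.

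\subsection{Multi-way tables}

Barvinok and Hartigan \cite{BH} proved a Gaussian formula for the number of multi-way tables with $d\ge5$, and Benson-Putnins \cite{BP} extended it to smaller $d$. These results assume bounds on the typical table, which Theorem \ref{thm:tame} supplies for $t<t_c$. Our Proposition \ref{prop:llt} is proved by the same Fourier method, but allows missing cells and moderate deviations.

To our recollection, the value $t_c(1,3)=1/(2^{2/3}-1)$ for symmetric three-way typical tables appears in work of Dittmer \cite{Dit}; see also \cite[Rem.~4.4]{DLP}. We claim no novelty for this value. We know of no earlier results on the threshold for general multi-way margins, or on the condensed phases in Theorems \ref{thm:flag}--\ref{thm:line}.

\subsection{Comparing the uniform and geometric models}

A lower bound on $\P(AY=r)$ turns concentration for $Y$ into concentration for $X$. This device is used in \cite{Bar10,CDS,DLP}, and is developed under the name \textit{transference} in \cite{LM}. From these papers we also take the idea of combining it with exchangeability to find the law of one entry. Estimating ratios of neighboring counts by moving one unit, as in Section \ref{sec:dense}, is standard in enumeration (see, e.g., \cite{LW}).

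For matrices, the required lower bound is known for all margins \cite{Bar09,BLP}, and it was recently extended to totally unimodular systems \cite{LMY}. For $d\ge3$ the matrix $A$ is not totally unimodular. We prove the bound in Lemma \ref{lem:transfer} by treating the large cells with log-concavity and the others with the local limit theorem.

\section{Examples}\label{sec:examples}

\begin{example}[Other base measures]\label{ex:measures}
For the Lebesgue measure on $\R_{\ge0}$ we have $\phi(z)=-1/z$. Hence typical tables are uniformly bounded exactly when $t/s<d/(d-1)$. For the Laplace measure, $\Theta=(-1,1)$ and $\psi''(\theta)=(1-\theta)^{-2}+(1+\theta)^{-2}$. This function is log-convex but not monotone. Theorem \ref{thm:tame} gives the exact condition $-1<\theta^-\le\theta^+<1$. \hfill$\blacktriangle$
\end{example}

\begin{example}[Symmetric hubs]\label{ex:sym}
Let $t_1=\dots=t_d=t>s$. Then $\Phi(k)=d\phi(t-k)-(d-1)\phi(s)$ for $k\le t-s$, so $\kappa=(t-t_c)^+<e_d$. All the condensed mass lies in $F_{[d]}$. In particular, $h=1$, $B_a=\lceil sn^{d-1}\rceil$, and $R_a=\lfloor tn^{d-1}\rfloor$ give $(s,t)$-dense margins with $X_o/n^{d-1}\to(t-t_c)^+$.

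Every $\zeta$ in Theorem \ref{thm:corner}\,\textbf{(ii)} occurs. Indeed, fix these $B_a$ and vary $R_1=\dots=R_d=R$. The entry $z_o$ maximizes $g(z)+G(R-z)$, where the maximal entropy $G$ of the other cells is concave. So $z_o$ is nondecreasing and $1$-Lipschitz in $R$. By Lemma \ref{lem:hub}, it passes from $O(1)$ to order $n^{d-1}$ as $R/n^{d-1}$ crosses $t_c$. \hfill$\blacktriangle$
\end{example}

\begin{example}[A corner and a line]\label{ex:flag}
Let $d=3$, $h=s=1$, and $(t_1,t_2,t_3)=(3,3,6/5)$. Then $\kappa=2-\sqrt2$. The corner entry is about $n^2/5$, and the rest of the line $\{(1,1,k)\}$ carries about $(9/5-\sqrt2)n^2$. In general, if $e_2>\kappa>e_3>\dots>e_d>0$, then all the faces $F_{\{1,\dots,j\}}$ with $2\le j\le d$ carry a positive share of the condensate. \hfill$\blacktriangle$
\end{example}

\section{Proof of the phase diagram for typical tables}\label{sec:tame}

The main point is that the slice averages, measured on the scale of $\phi$, are at least as spread out as the potentials.

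\begin{lemma}[Averaging is expansive]\label{lem:expand}
Suppose that $\psi''$ is log-convex. Let $U$ be a random variable with finitely many values, and let $x\le x'$ be such that $x+U$ and $x'+U$ lie in $\Theta$. Then
\[
x'-x\le\phi\big(\E\psi'(x'+U)\big)-\phi\big(\E\psi'(x+U)\big).
\]
\end{lemma}

\begin{proof}
The variance function $V:=\psi''\circ\phi$ has derivative $(\log\psi'')'\circ\phi$, so it is convex. Also $\phi'=1/V$. For $y\in[x,x']$, Jensen's inequality gives
\[
\frac{d}{dy}\phi\big(\E\psi'(y+U)\big)=\frac{\E\,V(\psi'(y+U))}{V(\E\,\psi'(y+U))}\ge1.\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:tame}}]
Let $m_a$ and $M_a$ be the minimum and the maximum of $\alpha_a$. Let $U=\sum_{b\ne a}\alpha_b(I_b)$, with independent uniform indices $I_b$. The average of $z$ on the slice $(a,i)$ is $\E\psi'(\alpha_a(i)+U)$. Hence Lemma \ref{lem:expand} gives
\[
M_a-m_a\le\phi(t)-\phi(s)\qquad\text{for every $a$.}
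\]
The smallest entry of any slice is at most $t$, and the largest is at least $s$. Therefore
\[
M_1+\sum_{a\ge2}m_a\le\phi(t),\qquad m_1+\sum_{a\ge2}M_a\ge\phi(s).
\]
Together these give $\sum_aM_a\le\theta^+$ and $\sum_am_a\ge\theta^-$, which is \eqref{eq:range}.

For the converse we may assume $s<t$. Suppose first that $\phi(s)<\theta<\theta^+$. Choose $s'\in(s,t)$ with $\phi(s')<\theta<d\phi(t)-(d-1)\phi(s')$, and put $v=(\theta-\phi(s'))/d$. On $[n]^d$, let $\alpha_a(i)=\phi(s')/d+v\one(i=1)$. All the $\alpha(c)$ lie in $[\phi(s'),\theta]\subset\Theta$, and $\alpha(1,\dots,1)=\theta$. As $n\to\infty$, the slice averages tend to $s'$ and to $\psi'(\phi(s')+v)$. Both limits lie in $(s,t)$, so a large $n$ gives the required table. The case $\theta^-<\theta<\phi(t)$ is symmetric, with $s'$ chosen close to $t$.
\end{proof}

\section{Proof of the local limit and transference estimates}\label{sec:llt}

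Let $H\subset\R^{dn}$ be the range of $A$, let $D:=\dim H\le dn$, and let $\Lambda\subset H$ be the lattice of margins of integer arrays. Projecting $\theta\in\R^{dn}$ orthogonally onto $H$ does not change any $\theta(c)$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:norm}
\theta(c)^2\le d|\theta|^2,\qquad \sum_c\theta(c)^2\le dn^{d-1}|\theta|^2,\qquad |Ax|^2\le dn^{d-1}|x|^2.
\end{equation}
Write $[u]$ for the distance from $u\in\R$ to $2\pi\Z$.

\subsection{A local limit theorem with missing cells}

\begin{lemma}\label{lem:coercive}
There are $\varepsilon_0,c_1>0$, depending only on $d$, with the following property. Suppose that $\cC\subseteq[n]^d$ omits at most $\varepsilon_0n^{d-1}$ cells of each slice. Then for every $\theta\in H$,
\begin{equation}\label{eq:coer1}
\sum_{c\in\cC}\theta(c)^2\ge c_1n^{d-1}|\theta|^2.
\end{equation}
Furthermore, there is $\theta'\in H$ with $|\theta'|\le\pi\sqrt{dn}$ and $\theta'(c)\equiv\theta(c)\pmod{2\pi}$ for all cells $c$, such that
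\begin{equation}\label{eq:coer2}
\sum_{c\in\cC}[\theta(c)]^2\ge c_1n^{d-1}|\theta'|^2.
\end{equation}
\end{lemma}

\begin{proof}
Let $Q$ be the average of $[\theta(c)]^2$ over all cells. Resampling the $a$th coordinate of a uniform cell shows that $\E[\theta_a(I)-\theta_a(I')]^2\le4Q$, where $I,I'$ are independent and uniform. So there is $i_a$ such that the average over $i$ of $[\theta_a(i)-\theta_a(i_a)]^2$ is at most $4Q$. Let $c^*=(i_1,\dots,i_d)$. Minkowski's inequality gives $[\theta(c^*)]\le(2d+1)\sqrt Q$.

Define $\theta''_a(i)\in[-\pi,\pi]$ by
\[
\theta''_a(i)\equiv\theta_a(i)-\theta_a(i_a)+\one(a=1)\,\theta(c^*)\pmod{2\pi}.
\]
Then $\theta''(c)\equiv\theta(c)$ for all $c$, and $|\theta''|^2\le C_dnQ$ for a constant $C_d$. The omitted cells contribute at most $\sum_{c\notin\cC}\theta''(c)^2\le d\varepsilon_0n^{d-1}|\theta''|^2$ to $n^dQ$. Hence
\[
\sum_{c\in\cC}[\theta(c)]^2\ge(C_d^{-1}-d\varepsilon_0)\,n^{d-1}|\theta''|^2.
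\]
Take $\varepsilon_0=1/(2dC_d)$ and let $\theta'$ be the projection of $\theta''$ onto $H$. This proves \eqref{eq:coer2}. The same argument without reduction modulo $2\pi$ gives $\theta'=\theta$ and proves \eqref{eq:coer1}.
\end{proof}

Let $\cC$ be as in Lemma \ref{lem:coercive}. Let $Y_\cC$ be an array that vanishes outside $\cC$ and has independent geometric entries on $\cC$, with means in $[1/M,M]$ and variances $v_c$. Let $\Sigma$ be the covariance of $AY_\cC$, regarded as an operator on $H$. Since $\langle\theta,\Sigma\theta\rangle=\sum_{c\in\cC}v_c\theta(c)^2$, we get from \eqref{eq:norm} and \eqref{eq:coer1} that
\begin{equation}\label{eq:Sigma}
c_1n^{d-1}I\preceq\Sigma\preceq Cn^{d-1}I.
\end{equation}
For $\delta\in H$, put
\[
\|\delta\|^2:=\langle\delta,\Sigma^{-1}\delta\rangle,\qquad p(\delta):=\P(AY_\cC=\E AY_\cC+\delta).
\]
Let $\cV$ be the Voronoi cell at $0$ of the lattice $\Lambda^*:=\{\theta\in H:\theta(c)\in2\pi\Z\text{ for all }c\}$, and put
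\[
\gamma:=(2\pi)^{D/2}(\det\Sigma)^{-1/2}/\operatorname{vol}(\cV).
\]
By Lemma \ref{lem:coercive}, $\cV$ lies in the ball of radius $\pi\sqrt{dn}$. Hence $\gamma\ge e^{-Cn\log n}$.

\begin{prop}[Local limit theorem]\label{prop:llt}
Let $d\ge3$ and $\E AY_\cC+\delta\in\Lambda$. The following hold with constants depending only on $d$ and $M$.
\begin{description}[itemsep=0.1cm]
\item[(i)] $p(\delta)=\gamma\big(e^{-\|\delta\|^2/2}+O(n^{-1/2})\big)$.
\item[(ii)] If $\|\delta\|\le c_0n$, then $p(\delta)=\gamma\exp\big(-\|\delta\|^2/2+O(1+\|\delta\|+\|\delta\|^3/n)\big)$.
\item[(iii)] If $0\le\rho\le\sqrt n$, then $p(\delta)\le\gamma\exp\big(-\rho\|\delta\|+\rho^2/2+C(1+\rho)\big)$.
\end{description}
\end{prop}

\begin{proof}
We first show \textbf{(i)}. Let $f$ be the characteristic function of $AY_\cC-\E AY_\cC$. Put $G(\theta)=e^{-\langle\theta,\Sigma\theta\rangle/2}$ and $J=\int_HG=\gamma\operatorname{vol}(\cV)$. By Fourier inversion,
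\[
p(\delta)=\frac{1}{\operatorname{vol}(\cV)}\int_{\cV}f(\theta)e^{-i\langle\theta,\delta\rangle}d\theta,\qquad
\gamma e^{-\|\delta\|^2/2}=\frac{1}{\operatorname{vol}(\cV)}\int_HG(\theta)e^{-i\langle\theta,\delta\rangle}d\theta.
\]
We have $|\E e^{iuY_c}|=(1+2v_c(1-\cos u))^{-1/2}\le e^{-c_1[u]^2}$. For $\theta\in\cV$, the vector $\theta'$ of Lemma \ref{lem:coercive} satisfies $|\theta'|\ge|\theta|$. So both $|f|$ on $\cV$ and $G$ on $H$ are at most $\exp(-c_1n^{d-1}|\theta|^2)$.

Let $\mathcal B=\{\theta\in H:|\theta|^2\le Kn^{2-d}\}$. It lies in $\cV$ for large $n$, since nonzero vectors of $\Lambda^*$ have norm at least $2\pi/\sqrt d$. By \eqref{eq:Sigma}, a large constant $K$ gives
\[
\int_{H\setminus\mathcal B}e^{-c_1n^{d-1}|\theta|^2}d\theta\le e^{-c_1Kn/2}\,C^DJ\le e^{-n}J.
\]
It remains to compare $f$ and $G$ on $\mathcal B$. There $\max_c|\theta(c)|=o(1)$, and Taylor expansion gives
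\[
f=G\exp\big(iQ_3+O(Q_4)\big),\qquad Q_3=\sum_{c\in\cC}\omega_c\theta(c)^3,\qquad Q_4=\sum_{c\in\cC}\theta(c)^4,
\]
with bounded real coefficients $\omega_c$. By \eqref{eq:norm}, $Q_4\le d^2K^2n^{3-d}\le C$ on $\mathcal B$. Hence $|f-G|\le CG\,(|Q_3|+Q_4)$ on $\mathcal B$.

Now let $\theta$ be random with density $G/J$. Its covariance is at most $Cn^{1-d}I$, so $\E Q_4\le Cn^{2-d}$. Also $\E Q_3=0$, and $|\nabla Q_3|^2\le Cn^{d-1}Q_4$ by the last bound in \eqref{eq:norm}. The Gaussian Poincar\'e inequality gives $\E Q_3^2\le C\,\E Q_4$. Thus $\int_{\mathcal B}|f-G|\le Cn^{-1/2}J$, and \textbf{(i)} follows.

Next we tilt. Let $\alpha\in H$ and $\rho^2=\langle\alpha,\Sigma\alpha\rangle$, with $\rho\le3c_0n$. By \eqref{eq:norm} and \eqref{eq:Sigma}, $\max_c|\alpha(c)|\le C\rho/n$. Let $\P_\alpha$ be the law of $Y_\cC$ tilted by $e^{\langle\alpha,AY_\cC\rangle}$. If $c_0$ is small, the entries under $\P_\alpha$ are independent geometric variables with means in $[1/(2M),2M]$ and variances $v_ce^{O(\rho/n)}$. So the corresponding constant is $\gamma_\alpha=\gamma e^{O(\rho)}$. Moreover,
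\[
L(\alpha):=\log\E e^{\langle\alpha,AY_\cC-\E AY_\cC\rangle}=\rho^2/2+O(\rho^3/n),
\]
and
\begin{equation}\label{eq:tilt}
p(\delta)=e^{L(\alpha)-\langle\alpha,\delta\rangle}\,\P_\alpha(AY_\cC=\E AY_\cC+\delta).
\end{equation}
We may assume $\delta\ne0$. For \textbf{(iii)}, take $\alpha=\rho\Sigma^{-1}\delta/\|\delta\|$, and bound the last probability by $2\gamma_\alpha$ using \textbf{(i)}.

For \textbf{(ii)}, minimize $L(\alpha)-\langle\alpha,\delta\rangle$ over the ellipsoid $\rho\le3\|\delta\|$. This function vanishes at $0$ and, if $c_0$ is small, is positive on the boundary. So the minimum is attained in the interior, where $\E_\alpha AY_\cC=\E AY_\cC+\delta$. Comparison with the quadratic function $\rho^2/2-\langle\alpha,\delta\rangle$ shows that the minimum value is $-\|\delta\|^2/2+O(\|\delta\|^3/n)$. By \textbf{(i)}, the last probability in \eqref{eq:tilt} is $(1+o(1))\gamma_\alpha$. This proves \textbf{(ii)}.
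\end{proof}

\subsection{Transference for all dense margins}

We use the following inequality of Fradelizi \cite{Fra}. If $f$ is a log-concave probability density on $\R^k$ with mean $m$, then $f(m)\ge e^{-k}\sup f$.

\begin{lemma}[Transference]\label{lem:transfer}
Let $d\ge3$, let $r$ be $(s,t)$-dense, and let $Y$ be its geometric model. There is $C=C(d,s,t)$ such that $\P(AY=r')\ge e^{-Cn\log n}$ for all $r'\in\Lambda$ with $|r'-r|\le n$. Consequently, a uniformly random table $X'$ with margin $r'$ satisfies
\begin{equation}\label{eq:transfer}
\P(X'\in\cE)\le e^{Cn\log n}\,\P(Y\in\cE)\qquad\text{for every set of tables $\cE$.}
\end{equation}
\end{lemma}

\begin{proof}
Let $\cC=\{c:z_c\le t/\varepsilon_0\}$ and let $\cD$ be its complement. By Markov's inequality and \eqref{eq:zlow}, Proposition \ref{prop:llt} applies to the restriction $Y_\cC$ of $Y$. We claim that
\begin{equation}\label{eq:heavy}
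\P\Big(|AY_\cD-\E AY_\cD|\le Cn^{d/2}\sqrt{\log n}\Big)\ge e^{-Cn\log n}.
\end{equation}
Given $Y_\cD$ in this event, the vector $\delta=r'-AY_\cD-\E AY_\cC$ satisfies $\|\delta\|\le C\sqrt{n\log n}$ by \eqref{eq:Sigma}. Then $p(\delta)\ge e^{-Cn\log n}$ by Proposition \ref{prop:llt}\,\textbf{(ii)}, and the lemma follows.

To prove \eqref{eq:heavy}, assume $\cD\ne\emptyset$. For $c\in\cD$, write $Y_c=\lfloor W_c\rfloor$ with independent exponential variables $W_c$ of rates $-\log q_c$. Put $W_c=0$ elsewhere. The vector $AW$ has a log-concave density $f$ on a subspace of dimension $k\le dn$. Let $m$ be its mean and let $\rho=n^{2d}$. Since $\E W_c\le1+z_c\le1+tn^{d-1}$, Chebyshev's inequality gives $\P(|AW-m|\le\rho)\ge1/2$. By log-concavity and Fradelizi's inequality,
\[
f(m+u/\rho)\ge\min\{f(m),f(m+u)\}\ge e^{-k}f(m+u).
\]
Integrating over $|u|\le\rho$, we get $\P(|AW-m|\le1)\ge(e\rho)^{-k}/2\ge e^{-Cn\log n}$.

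The entries of $U=W-Y_\cD$ are independent and lie in $[0,1]$. Use Hoeffding's inequality, \eqref{eq:norm}, and a $1/2$-net of the unit sphere of $\R^{dn}$ with at most $5^{dn}$ points. This gives
\[
\P\Big(|AU-\E AU|>Kn^{d/2}\sqrt{\log n}\Big)\le5^{dn}\exp\Big(-\frac{K^2}{2d}\,n\log n\Big).
\]
For a large constant $K$, this is less than half of $\P(|AW-m|\le1)$. Hence \eqref{eq:heavy} holds.
\end{proof}

\section{Proof of the phase transition for dense margins}\label{sec:dense}

We will use Bernstein's inequality in the following form. Suppose that $z_c\le L$ on a set $F$ of cells, where $L\ge z_*$. Each $Y_c$ is dominated by an exponential variable of mean $1+z_c$, so for $x>0$,
\[
\P\Big(|Y(F)-z(F)|>CL\big(\sqrt{|F|x}+x\big)\Big)\le2e^{-x}.
\]
Take $x$ to be a large multiple of $n\log n$ and apply \eqref{eq:transfer}. With probability at least $1-e^{-n}$,
\begin{equation}\label{eq:conc}
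|X(F)-z(F)|\le CL\big(\sqrt{|F|\,n\log n}+n\log n\big).
\end{equation}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:dense}}]
We first show \textbf{(i)}. Let $N_{a,i}$ be the number of nonzero entries in the slice $(a,i)$. Under the geometric model its mean is $Q_{a,i}=\sum_{c:c_a=i}q_c$, which is at least $c_1n^{d-1}$ by \eqref{eq:zlow}. Note that $Q_{a,i}/Q_{a,j}=e^{\alpha_a(i)-\alpha_a(j)}$. Write $\E_{r'}$ for the expectation over uniform tables with margin $r'$. Hoeffding's inequality and \eqref{eq:transfer} give
\begin{equation}\label{eq:support}
\E_{r'}N_{a,i}=(1+O(\eta))\,Q_{a,i}\qquad\text{for $r'\in\Lambda$ with $|r'-r|\le n$.}
\end{equation}

Let $r'\in\Lambda$ with $|r'-r|\le n/2$, and write $r'-c$ for the margin obtained by subtracting one from each slice through $c$. Suppose that $c$ and $c'$ differ only in coordinate $a$, with $c_a=i$ and $c'_a=j$. Consider a table with margin $r'-c'$ and a marked nonzero entry in the slice $(a,i)$. Move one unit, together with the mark, to the corresponding cell of the slice $(a,j)$. This is a bijection onto the tables with margin $r'-c$ and a marked nonzero entry in $(a,j)$. Hence
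\[
\frac{T(r'-c)}{T(r'-c')}=\frac{\E_{r'-c'}N_{a,i}}{\E_{r'-c}N_{a,j}}=(1+O(\eta))\frac{q_c}{q_{c'}}.
\]
Any two cells are joined by at most $d$ such steps. So there is $\lambda=\lambda(r')$ with $T(r'-c)/T(r')=(1+O(\eta))\lambda q_c$ for all $c$. The left side is the probability that a uniform table with margin $r'$ is nonzero at $c$. Summing over a slice and using \eqref{eq:support}, we get $\lambda=1+O(\eta)$. Finally, $\P(X\ge x)=T(r-Ax)/T(r)$ is a product of $k$ such ratios, and $k\eta\to0$. This proves \textbf{(i)}.

The bound in \textbf{(ii)} is \eqref{eq:range}. It makes the variables $Y_c$ uniformly tight, so the rest of \textbf{(ii)} follows from \textbf{(i)} by inclusion--exclusion.

Lastly, we show \textbf{(iii)}. Call a cell \textit{light} if $z_c\le\log n$. At most a fraction $t/\log n$ of each slice is not light. By \eqref{eq:conc} and $d\ge3$, with probability $1-o(1)$ every light entry of $X$ is $o(n^{d-1})$, and in every slice the light entries of $X$ and of $z$ have the same sum up to $o(n^{d-1})$. Work on this event.

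Fix a cell $c$ that is not light. Let $w_a$ be the average of $z$ over the light cells of the slice $(a,c_a)$, and let $w=\max_aw_a\le t$. Then $X_c\le(t-w+o(1))n^{d-1}$, so it suffices to show $w\ge t_c-o(1)$.

Let $m_a=\min\alpha_a$ and $\xi=|\phi(t)|/d$. We claim that
\begin{equation}\label{eq:gap}
\alpha_a(c_a)-m_a\le\max\{\xi,\ \phi(w)-\phi(s)+o(1)\}.
\end{equation}
Suppose that the left side exceeds $\xi$. Then all entries of $z$ in a slice with potential $m_a$ are at most $\psi'(-\xi)$. Restrict that slice to the positions at which the slice $(a,c_a)$ is light. The average of $z$ there is still at least $s-o(1)$. Now \eqref{eq:gap} follows from Lemma \ref{lem:expand}, with $U$ the sum of the other $d-1$ potentials at a uniformly chosen such position.

The smallest entry of $z$ in the slice $(1,c_1)$ is at most $w$, so $\alpha_1(c_1)+\sum_{a\ge2}m_a\le\phi(w)$. Combining this with \eqref{eq:gap},
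\[
\phi(\log n)\le\alpha(c)\le\phi(w)+(d-1)\max\{\xi,\ \phi(w)-\phi(s)+o(1)\}.
\]
The left side tends to $0$, while $\phi(w)+(d-1)\xi\le\phi(t)/d<0$. Hence $d\phi(w)-(d-1)\phi(s)\ge-o(1)$, that is, $w\ge t_c-o(1)$. Equality in \textbf{(iii)} holds for the margins of Example \ref{ex:sym} by Theorem \ref{thm:flag}, whose proof does not use \textbf{(iii)}.
\end{proof}

\section{Proof of condensation on a flag of faces}\label{sec:flag}

Hub margins are dense with suitable constants, so \eqref{eq:zlow} and the results above apply. By uniqueness, the typical table takes a constant value $z_S$ on each face $F_S$, and
\begin{equation}\label{eq:additive}
\phi(z_S)=\phi(z_\emptyset)+\sum_{a\in S}\big(\phi(z_{\{a\}})-\phi(z_\emptyset)\big).
\end{equation}
Put $\varepsilon=h/n$. For $S\ne\emptyset$, let
\[
m_S:=\frac{|F_S|z_S}{hn^{d-1}}=(1+o(1))\,\varepsilon^{|S|-1}z_S.
\]
Summing the constraints of the first $h$ slices in direction $a$ gives
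\begin{equation}\label{eq:hub}
\sum_{S\ni a}m_S=\sum_{S\ni a}\frac{X(F_S)}{hn^{d-1}}=\frac{R_a}{n^{d-1}}=t_a+o(1).
\end{equation}
In particular $m_S=O(1)$ for $S\ne\emptyset$. Since the total sum is $(s+o(1))n^d$, it follows that $z_\emptyset\to s$.

\begin{lemma}[Typical tables of hub margins]\label{lem:hub}
If $S$ and $S'$ have at least two elements and neither contains the other, then
\begin{equation}\label{eq:chain}
\min(m_S,m_{S'})=O(\varepsilon).
\end{equation}
Furthermore, $z_{\{a\}}\to u_a$ for all $a$, $\phi(z_S)\to\theta_S$ for all $S$, and $m_S\to\ell_S$ for $|S|\ge2$.
\end{lemma}

\begin{proof}
Let $y_S=-\phi(z_S)=\log(1+1/z_S)>0$. By \eqref{eq:zlow}, $y_S$ is comparable to $1/z_S$. By \eqref{eq:additive},
\[
y_{S\cap S'}\le y_{S\cap S'}+y_{S\cup S'}=y_S+y_{S'}.
\]
Hence $\min(z_S,z_{S'})\le Cz_{S\cap S'}$. If $S\cap S'\ne\emptyset$, this gives $\min(m_S,m_{S'})\le C\varepsilon\,m_{S\cap S'}$. Otherwise it gives $\min(m_S,m_{S'})\le C\varepsilon z_\emptyset$. This proves \eqref{eq:chain}.

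Pass to a subsequence along which $z_{\{a\}}\to\bar u_a\in(0,\infty)$ for all $a$ and $m_S\to\bar\ell_S$ for $|S|\ge2$. It suffices to identify these limits. Call $S$ \textit{charged} if $|S|\ge2$ and $\bar\ell_S>0$. Let $k$ be the total mass of the charged sets, and let $k_a$ be the mass of those containing $a$. By \eqref{eq:hub}, $\bar u_a=t_a-k_a$. By \eqref{eq:additive},
\[
\phi(z_S)\to\bar\theta_S:=\phi(s)+\sum_{a\in S}\big(\phi(\bar u_a)-\phi(s)\big)\le0.
\]
If $S$ is charged, then $z_S\to\infty$ and $\bar\theta_S=0$. So a charged set maximizes $\bar\theta_S$. It therefore contains every $a$ with $\bar u_a>s$ and no $a$ with $\bar u_a<s$. There are three cases:
\begin{itemize}
\item If $\bar u_a>s$, then $k_a=k$ and $e_a>k$.
\item If $\bar u_a<s$, then $k_a=0$ and $e_a=0$.
\item If $\bar u_a=s$, then $k_a=e_a\le k$.
\end{itemize}
In each case $k_a=\min(e_a,k)$ and $\max(\bar u_a,s)=s+(e_a-k)^+$. Hence $\max_S\bar\theta_S=\Phi(k)$. So $\Phi(k)\le0$, with equality if $k>0$. This forces $k=\kappa$, and then $\bar u_a=u_a$ and $\bar\theta_S=\theta_S$.

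By \eqref{eq:chain}, the charged sets form a chain. Assign to them consecutive subintervals of $(0,\kappa)$ of lengths $\bar\ell_S$, starting from the largest set. The sets containing $a$ then fill $(0,k_a)$. So $\bar\ell_S$ is the length of the set of $x\in(0,\kappa)$ for which $S=\{a:k_a>x\}$. Since $k_a=\min(e_a,\kappa)$ is nonincreasing in $a$, this length is $\ell_S$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:flag}}]
Let $\Delta_S=X(F_S)/(hn^{d-1})-m_S$ and $w_S=n\log n/|F_S|$. By \eqref{eq:conc} with $L=z_S$, with probability $1-o(1)$ we have
\[
|\Delta_S|\le Cm_S\big(\sqrt{w_S}+w_S\big)\qquad\text{for all $S\ne\emptyset$.}
\]
If $|S|\le d-2$, then $|F_S|\ge(n-h)^2$, so $\Delta_S=o(1)$.

Among the sets of size $d-1$, let $S_*=[d]\setminus\{b\}$ have the largest $m_S$. The others have $m_S=O(h/n)$ by \eqref{eq:chain}, and $w_S\le2\log n/h^2$. So $\Delta_S=O(\log n/n)$ for them. Only $S_*$ and $[d]$ remain. By \eqref{eq:hub}, $\sum_{S\ni a}\Delta_S=0$ for each $a$. Taking $a=b$ gives $\Delta_{[d]}=o(1)$, and taking $a\ne b$ then gives $\Delta_{S_*}=o(1)$. With Lemma \ref{lem:hub}, this proves the convergence in \textbf{(i)}. The statement about $\E X_c$ follows by bounded convergence, since the entries on one face are identically distributed.

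Part \textbf{(ii)} follows from Theorem \ref{thm:dense}\,\textbf{(i)}, because $q_c\to e^{\theta_S}<1$.

For \textbf{(iii)}, note that $z_S=(\ell_S+o(1))(n/h)^{|S|-1}\to\infty$. So $\P(Y_c\le xz_S)\to1-e^{-x}$ for $c\in F_S$ and $x>0$. Since $|F_S|/(n\log n)\to\infty$, Hoeffding's inequality and \eqref{eq:transfer} show that the proportion of cells $c\in F_S$ with $X_c\le xz_S$ tends to $1-e^{-x}$ in probability. Its expectation is $\P(X_c\le xz_S)$, which finishes the proof.
\end{proof}

\section{Proof of the limit laws on the smallest faces}\label{sec:laws}

In both proofs we keep the large cells explicit and apply Proposition \ref{prop:llt} to all the other cells of the geometric model.

\begin{proof}[\textbf{Proof of Theorem \ref{thm:corner}}]
Since $\kappa<e_d$, we have $u_a>s$ for all $a$. Hence $\theta_S<\theta_{[d]}\le0$ for $S\ne[d]$. So $z$ is bounded on $\cC=[n]^d\setminus\{o\}$, and Proposition \ref{prop:llt} applies. Let $\chi$ be the margin of a single unit at $o$. Then $\P(X_o=x)$ is proportional to
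\[
w(x):=q_o^{\,x}\,p\big(-(x-z_o)\chi\big)/\gamma.
\]

We first compute
\[
\|\chi\|^2=\max_{\beta\in H\setminus\{0\}}\frac{\beta(o)^2}{\sum_{c\in\cC}v_c\beta(c)^2}.
\]
The maximizer $\Sigma^{-1}\chi$ is invariant under permutations of the indices $2,\dots,n$ in each direction. So we may restrict to $\beta(c)=b_0+\sum_{a\in S}(b_a-b_0)$ on $F_S$, where $b_0,\dots,b_d\in\R$. Then $\beta(o)=\sum_{a\ge1}b_a-(d-1)b_0$. By Lemma \ref{lem:hub} and $v_c=z_c(1+z_c)$, the denominator is, uniformly in $b_0,\dots,b_d$,
\[
(1+o(1))\Big(n^ds(1+s)b_0^2+n^{d-1}\sum_{a\ge1}u_a(1+u_a)b_a^2\Big).
\]
Maximizing gives $\|\chi\|=(1+o(1))/\tau$.

Let $w_0(x)=q_o^{\,x}\exp(-(x-z_o)^2/2\tau^2)$. For fixed $K$, Proposition \ref{prop:llt}\,\textbf{(i)} gives $w=(1+o(1))w_0$ uniformly on $|x-z_o|\le K\tau$. To bound the tails, put $\lambda=\min(z_o,\tau)$, which is bounded away from zero. The number $-\log q_o$ is comparable to $1/z_o$, so $q_o^{\,x}\le Ce^{-c_1|x-z_o|/z_o}$ for $x\ge0$. Together with Proposition \ref{prop:llt}\,\textbf{(iii)} for $\rho=1$, this gives
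\[
w(x)+w_0(x)\le Ce^{-c_1|x-z_o|/\lambda}.
\]
So both tails have total weight at most $C\lambda e^{-c_1K}$. On the other hand, $w_0\ge c_1$ on $[z_o,z_o+\lambda+1]$, so $\sum_xw_0(x)\ge c_1\lambda$. Letting $n\to\infty$ and then $K\to\infty$ proves the total variation statement.

The three cases follow from the form of $w_0$. In \textbf{(i)} the Gaussian factor tends to $1$ on the scale $z_o$. In \textbf{(iii)} the factor $q_o^{\,x}$ is asymptotically constant on the scale $\tau$. In \textbf{(ii)} the weight at $x=y\tau$ tends to $\exp(-y/\zeta-(y-\zeta)^2/2)$, and we complete the square. Finally, if $\kappa>0$, then $z_o\sim\kappa n^{d-1}$ by Lemma \ref{lem:hub}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:line}}]
Since $R_3=B_3$, the typical table does not depend on the third coordinate, and the entries of $X$ on the line $\cL=\{(1,1,k):k\in[n]\}$ are exchangeable. By Lemma \ref{lem:hub}, the typical table is bounded on $\cC=[n]^3\setminus\cL$ and has a constant value $z=(\kappa+o(1))n$ on $\cL$. Put $q=z/(1+z)$.

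Identify arrays supported on $\cL$ with vectors $x\in\R^n$, and write $\bar x$ for the average of $x$. Let $\delta=\delta(x)=-A(x-z\one)$. The probability that $X$ equals $x\in\Z_{\ge0}^n$ on $\cL$ is proportional to
\[
w(x):=q^{\,n(\bar x-z)}\,p(\delta)/\gamma.
\]

\textbf{1. The quadratic form.}
The vector $A(x-\bar x\one)$ is supported on the third direction and has sum zero. Since $v_c$ does not depend on $c_3$, it is an eigenvector of $\Sigma$ with eigenvalue
\[
V:=\sum_{c\in\cC:\,c_3=1}v_c=\big(s(1+s)+o(1)\big)n^2.
\]
It is orthogonal to $A\one$, and $|A\one|^2=2n^2+n$. Hence
\begin{equation}\label{eq:quad}
\|\delta\|^2=|x-\bar x\one|^2/V+\beta(\bar x-z)^2,\qquad\text{where } c_1\le\beta:=\|A\one\|^2\le C
\end{equation}
by \eqref{eq:Sigma}. Since $n\log q=O(1)$, we also have $q^{\,n(\bar x-z)}=e^{O(\|\delta\|)}$.

\textbf{2. Comparison with a product measure.}
Let $\nu$ be the law on $\Z_{\ge0}$ given by $\nu(j)=Z^{-1}\exp(-(j-b_nn)^2/2V)$, where $b_n$ is chosen so that its mean is $z$. The mean of a Gaussian conditioned to be positive increases strictly from $0$ to $\infty$ with its center, and the same holds for this discrete version. Riemann sums therefore show that $b_n\to b$ and $Z\ge c_1n$. They also show that $\nu$, rescaled by $n$, converges with all moments to the law in the theorem.

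Let $G_K=\{x:\|\delta\|\le K\sqrt n\}$ for a large integer $K$. On $G_K$ we have $|\bar x-z|=O(\sqrt n)$, so
\[
\frac{|x-\bar x\one|^2}{2V}=\sum_k\frac{(x_k-b_nn)^2}{2V}-\frac{n(z-b_nn)^2}{2V}+O(\sqrt n).
\]
By Proposition \ref{prop:llt}\,\textbf{(ii)} and \eqref{eq:quad},
\begin{equation}\label{eq:product}
w(x)=W\,\nu^{\otimes n}(x)\exp\big(-\beta(\bar x-z)^2/2+O(\sqrt n)\big)\qquad\text{on $G_K$.}
\end{equation}
Here $W=Z^n\exp(n(z-b_nn)^2/2V)\ge(c_1n)^n$ does not depend on $K$, while the error term does.

Under $\nu^{\otimes n}$, the standard deviation of $\bar x$ is of order $\sqrt n$. By the Berry--Esseen theorem, $|\bar x-z|\le n^{1/4}$ with probability at least $c_1n^{-1/4}$. By Chebyshev's inequality, $|x|^2\le Cn^3$ with probability $1-O(1/n)$. For large $K$, the intersection of these two events lies in $G_K$. So \eqref{eq:product} gives $\sum_xw(x)\ge We^{-O(\sqrt n)}$.

\textbf{3. The tail.}
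Consider the $x$ with $j\sqrt n<\|\delta\|\le(j+1)\sqrt n$, where $j\ge K$. By \eqref{eq:quad}, they lie in a ball of radius $Cjn^{3/2}$ in $\R^n$, so there are at most $(Cjn)^n$ of them. By Proposition \ref{prop:llt}\,\textbf{(iii)} with $\rho=\sqrt n$, each has $w(x)\le e^{n-jn/2}$. If $K$ is large enough, summing over $j$ gives $\sum_{x\notin G_K}w(x)\le e^{-n}W$.

Combining the last two steps, for every $\cE\subseteq\Z_{\ge0}^n$ we get
\[
\P\big(X|_\cL\in\cE\big)\le e^{O(\sqrt n)}\big(\nu^{\otimes n}(\cE)+e^{-n}\big).
\]
Fix $y>0$. By Hoeffding's inequality, the proportion of indices $k$ with $X_{1,1,k}\le yn$ differs from $\nu([0,yn])$ by $o(1)$ in probability. Taking expectations and using exchangeability finishes the proof.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

We end with the cases that our results do not cover.

\vspace{0.1cm}
\noindent\textbf{Other small faces.}
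Theorem \ref{thm:flag} gives the limiting mass of every condensed face. On condensed faces with $O(n\log n)$ cells, however, we found the law of a single entry only in the settings of Theorems \ref{thm:corner} and \ref{thm:line}. For $d\ge4$ and $h=1$, a condensate carried by one line has entries of order $n^{d-2}$, which exceeds the Gaussian scale $n^{(d-1)/2}$ of a slice. We expect Gaussian fluctuations without truncation in that case.

\vspace{0.1cm}
\noindent\textbf{Concave variance functions.}
For the Bernoulli base measure, the inequality in Lemma \ref{lem:expand} is reversed. So Theorem \ref{thm:tame} says nothing about binary tables.

\vspace{0.1cm}
\noindent\textbf{Line sums.}
If all two-dimensional margins of a three-way table are prescribed, the potentials depend on pairs of indices. The averages of the typical table along different lines are then no longer values of one function, and Lemma \ref{lem:expand} does not apply. We do not know the phase diagram in this setting.

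\end{document}
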